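\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\title{The Weyl extension algebra of $GL_2$ over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Yoneda algebra of the Weyl modules for $GL_2$ over every commutative ring. Over a field we give its quiver and relations. Over $\ZZ$ the extension groups of degree at least two have squarefree exponent, and we compute them together with their products. For a block of a Schur algebra $S(2,r)$ in characteristic $p$, the underlying dg algebra is formal precisely when the block has at most $p+1$ simple modules.
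\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{4pt}

\section{Intro.}

Let $K$ be a commutative ring, let $G$ be the group scheme $GL_2$ over $K$, and let $V$ be its natural representation. For $\nu\geq 1$ the Weyl module
$$\Delta(\nu)=D^{\nu-1}V\otimes{\det}^{-\lfloor(\nu-1)/2\rfloor}$$
has rank $\nu$; here $D^n$ is the $n$th divided power. We study the algebra
$$\W_K=\bigoplus_{\mu,\nu\geq1}\W_K(\mu,\nu),\qquad \W_K(\mu,\nu)=\Ext_G^\bullet(\Delta(\mu),\Delta(\nu)).$$
Every Weyl module is a determinant twist of exactly one $\Delta(\nu)$, so the extension algebra of all Weyl modules is a direct sum of copies of $\W_K$.

The closest earlier result is the theorem of Miemietz and Turner \cite{MT}. For an algebraically closed field of characteristic $p$, they describe this algebra by iterating an algebraic operator, and they obtain a polytopal basis. Dimensions over such a field were studied by Cox and Erdmann \cite{CE} in low degrees, by Parker \cite{Pa} in all degrees, and further in \cite{EHP,BLM}. Raicu and VandeBogert \cite{RV1,RV2} obtain them from generating functions for stable sheaf cohomology.

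Less is known over $\ZZ$. Akin and Buchsbaum \cite{AB} computed $\Ext^1$, and Kulkarni \cite{Ku} treated weights differing by one root; see \cite{Me} for other integral results. A related additive computation with arbitrary coefficients, for Wakimoto objects of the infinite dihedral group, is due to Maltoni \cite{Ma}.

Here we compute the algebra $\W_K$ for every $K$. We first find a presentation over $\FF_p$, together with the Bockstein derivation. We then show that these data determine the product over any ring. Finally we decide for which blocks the Yoneda algebra, without higher operations, is a model for the derived endomorphisms of the Weyl modules. Our proofs do not use \cite{MT}. We give an explicit dg algebra over $\ZZ$, but no closed formula for the higher operations of its minimal models.

\section{Combinatorial description of $\W_K$.}\label{description}

Fix a prime $p$. We write $v(n)$ for the $p$-adic valuation of $n$, and $n_l$ for its $l$th digit in base $p$. A \emph{reflection} is a pair $(w,d)$ of positive integers with $d<p^{v(w)}$. It goes from $w-d$ to $w+d$, and $w$ is its \emph{wall}. Whenever $w$ and $d$ are given we put
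$$i=v(w),\qquad m=\lfloor\log_pd\rfloor<i.$$

Let $Q$ be the graded quiver with vertices $1,2,3,\dots$ and the following arrows.
\begin{itemize}
\item For each reflection, $\xi_d$ of degree $0$ and $x_d$ of degree $1$, from $w-d$ to $w+d$.
\item For each vertex $\mu$, arrows $a_j$ $(j\geq0)$ of degree $1$ and $b_j$ $(j\geq1)$ of degree $2$, from $\mu$ to $\mu+2p^j$.
\end{itemize}
Paths are composed like maps. A path from $\mu$ to $\nu$ has \emph{depth} $(\nu-\mu)/2$. We let $\xi_0$ be the trivial path at $w$, and put $b_0=0$ and $\xi_d=0$ for $d<0$. The path algebra has a graded derivation $\beta$ of degree $1$ and square zero, given by
\begin{equation}\label{beta}
\beta\xi_d=\frac{w}{p^{m+1}}\,x_d\quad(d>0),\qquad \beta a_j=b_j,\qquad\beta x_d=\beta b_j=0.
\end{equation}
Set $\theta(d)=(-1)^{q-1}/q\in\FF_p$ if $d=qp^t$ with $1\leq q<p$, and $\theta(d)=0$ otherwise.

Consider the relations below. The arrows $\xi_d,x_d$ on the left have wall $w$, and the endpoints then determine the arrows on the right. We allow $d=0$ in (R2) and (R3).
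\begin{itemize}
\item[(R1)] $a_ja_l=-a_la_j$ for $j\neq l$, and $b_j$ commutes with all $a_l,b_l$. Moreover $a_j^2=0$ if $p$ is odd, and $a_j^2=b_{j+1}$ if $p=2$.
\item[(R2)] $\xi_da_j=(w/p^i)\,\xi_{d+p^j-p^i}\,a_i$ for $j<i$.
\item[(R3)] $\xi_da_i=x_{d+p^i}$ if $w/p^i\equiv1\pmod p$, and $\xi_da_i=0$ otherwise.
\item[(R4)] $x_da_j=\xi_{d+p^j-p^{m+1}}\,b_{m+1}$ for $j\leq m$.
\item[(R5)] $a_j\xi_d=-(w/p^i)\,\xi_{d+p^j-p^i}\,a_i$ and $a_jx_d=\xi_{d+p^j-p^{m+1}}\,b_{m+1}$ for $j\leq m$.
\item[(R6)] $a_j\xi_d=\xi_da_j$ and $a_jx_d=-x_da_j$ for $j>m$.
\item[(R7)] Let $\xi,x$ belong to a reflection $(w,d)$, and $\xi',x'$ to a reflection $(w',d')$, with $w-d=w'+d'$. Then $\xi\xi'=0$. If $d+d'=p^j$, then
$$\xi x'=\theta(d')\frac{w}{p^j}\,a_j,\qquad x\xi'=-\theta(d)\frac{w'}{p^j}\,a_j,\qquad xx'=\theta(\min(d,d'))\,b_j.$$
If $d+d'$ is not a power of $p$, these three products are zero.
\end{itemize}
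If the subscript of $\xi$ on the right of (R2), (R4) or (R5) is nonnegative, then it is less than $p^j$ and the corresponding wall has valuation $j$. So these arrows exist.

The \emph{level} of $\xi_d$ $(d\geq0)$ is $i$, and the level of $x_d$ is $m$. A \emph{normal path} is a path $\zeta\rho$, where $\zeta$ is some $\xi_d$ $(d\geq0)$ or $x_d$, and
$$\rho=\prod_{j>\mathrm{level}(\zeta)}a_j^{\epsilon_j}b_j^{k_j},\qquad\epsilon_j\in\{0,1\},\quad k_j\geq0,$$
with the factors in order of increasing $j$.

\begin{thm}\label{field}
Let $\FF$ be a field of characteristic $p$. Then $\W_\FF$ is the quotient of $\FF Q$ by the relations {\rm (R1)--(R7)} and their images under $\beta$. The normal paths form a basis. On $\W_{\FF_p}$, the derivation $\beta$ is the Bockstein.
\end{thm}

To pass to other rings, let $\bD_p(\mu,\nu)$ be the free $\Zp$-module on the normal paths from $\mu$ to $\nu$. Read over $\Zp$, the formulas \eqref{beta} define an endomorphism $\delta$ of it. We give $\bD_p$ the differential $p\delta$.

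Define $h(\zeta\rho)=0$ unless $\rho$ begins with a letter $b_j$. In that case replace this one letter by $a_j$ and multiply by $(-1)^{\deg\zeta}$. For $\mu<\kappa<\nu$, choose any graded linear map
$$\pi_0:\bD_p(\kappa,\nu)\otimes\bD_p(\mu,\kappa)\to\bD_p(\mu,\nu)$$
lifting the product of Theorem \ref{field}. If there is no reflection from $\mu$ to $\nu$, put
$$\pi=\delta h\pi_0+h\pi_0\delta.$$
Otherwise at least one tensor factor does not belong to a reflection (Lemma \ref{two}). We let $h$ act on such a factor, with the usual sign rule, and put
$$\pi=\delta\pi_0h+\pi_0h\delta.$$
Our main result is the following.

\begin{thm}\label{ring}
Let $K$ be any commutative ring. Then $\W_K(\nu,\nu)=K$, $\W_K(\mu,\nu)=0$ for $\mu>\nu$, and
$$\W_K(\mu,\nu)\cong\bigoplus_pH^\bullet(\bD_p(\mu,\nu)\otimes_\ZZ K)\qquad(\mu<\nu).$$
Summands belonging to different primes multiply to zero. For each prime, $\pi$ is a chain map and induces the Yoneda product.
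\end{thm}

Over the integers this takes a simple form. Part (i) recovers the result of \cite{AB}, and the products $A_i$ appear in \cite{RV1}.

\begin{cor}\label{integers}
Let $D=(\nu-\mu)/2$ be a positive integer. Then $\W_\ZZ(\mu,\nu)$ is finite and vanishes in degree $0$. Its $p$-primary part is as follows.
\begin{enumerate}
\item[(i)] In degree $1$ it is cyclic of order $p^{i-m}$, generated by a lift of $x_d$, if there is a reflection $(w,d)$ from $\mu$ to $\nu$. Otherwise it is zero.
\item[(ii)] In degree $k\geq2$, reduction modulo $p$ maps it isomorphically onto $\beta\W^{k-1}_{\FF_p}(\mu,\nu)$. It is therefore elementary abelian. Its rank is the coefficient of $s^kz^D$ in
$$\frac{s}{1+s}\sum_{i:\,\nu_i\neq0}\big(z^{\nu\bmod p^i}+s\,z^{\nu\bmod p^{i+1}}\big)(A_i-1),\qquad A_i=\prod_{j>i}\frac{1+sz^{p^j}}{1-s^2z^{p^j}}.$$
\item[(iii)] The product of two $p$-primary classes of positive degree is found by reducing modulo $p$, multiplying as in Theorem \ref{field}, and applying {\rm(ii)}.
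\end{enumerate}
\end{cor}

The relations also show which arrows are needed.

\begin{cor}\label{quiver}
Let $t=v(\nu)$, and let $q$ range over $1,\dots,p-1$. The following arrows of $Q$ ending at $\nu$, taken over all $\nu$, form a minimal set of generators of $\W_\FF$ over its vertex idempotents:
\begin{itemize}
\item every $\xi_d$ with $d>0$, and every $x_d$ except those with $p^m<d<2p^m$;
\item $a_j$ for $j>t$, unless $\nu\equiv-qp^t\pmod{p^j}$ and $\nu_j\neq0$, or $\nu\equiv qp^t\pmod{p^j}$ and $\nu_j\neq1$;
\item for odd $p$ only, $b_j$ for $j>t$, unless $\nu\equiv\pm qp^t\pmod{p^j}$.
\end{itemize}
\end{cor}

\begin{thm}\label{formal}
Consider a block of the Schur algebra $S_\FF(2,r)$ with $n$ simple modules. The derived endomorphism algebra of the sum of its Weyl modules is formal if and only if $n\leq p+1$.
\end{thm}

\section{Example.}

Let $p=3$. The first nine vertices of the principal block are
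$$1,\ 5,\ 7,\ 11,\ 13,\ 17,\ 19,\ 23,\ 25.$$
By Corollary \ref{quiver}, neighbours are joined by generators $\xi$ and $x$. The other generators are
$$\xi_8,x_8:1\to17,\quad\xi_7,x_7:11\to25,\quad\xi_4:5\to13,\quad\xi_5:13\to23,\quad a_2,b_2:5\to23.$$
This is the quiver drawn in \cite[Section 3]{MT}.

The normal paths from $1$ to $25$ are $a_1a_2$, $b_1a_2$, $a_1b_2$, $b_1b_2$, $a_1b_1^3$ and $b_1^4$. So the $3$-primary part of $\W_\ZZ(1,25)$ is $\ZZ/3$ in degrees $3$, $4$ and $8$, and zero elsewhere. Its generators reduce to $b_1a_2-a_1b_2$, $b_1b_2$ and $b_1^4$. By (R7), the last is up to sign the product of the eight integral classes $x$ between neighbours. One of these eight, that from $7$ to $11$, has order $9$.

\section{Outline.}

In Section \ref{dg} we write down a dg algebra with cohomology $\W_K$, and cochains representing the arrows of $Q$. In Section \ref{basis} we filter $\Delta(\nu)$ by the digits of $\nu$ and obtain the basis. Section \ref{products} verifies the relations. Only products of degree at most two need to be computed, since the Bockstein supplies the others. In Section \ref{coefficients} we show that the integral product is determined up to homotopy by its reduction modulo $p$. Section \ref{formality} treats formality.

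\section{Recollections on $GL_2$.}\label{dg}

\subsection{The Schur algebra.}
There are no extensions between $\Delta(\mu)$ and $\Delta(\nu)$ unless $\mu\equiv\nu\pmod2$. After one determinant twist, any finite set of Weyl modules of the same parity consists of modules for a Schur algebra $S=S_K(2,r)$.

We use two standard facts. First, the Yoneda algebra of these modules may be computed over $S$. This is Donkin's theorem \cite{Do}, and it passes from $\ZZ$ to $K$ by base change. Second, $S$ is spanned by the elements $F^{(c)}1_\kappa E^{(n)}$ \cite{DG}. Here $E^{(n)}$ and $F^{(c)}$ are the divided powers of the root vectors, and $1_\kappa$ projects onto the $SL_2$-weight $\kappa-1$. We have
\begin{equation}\label{EF}
E^{(n)}F^{(c)}1_\kappa=\sum_{u\geq0}\binom{\kappa-1+n-c}{u}F^{(c-u)}E^{(n-u)}1_\kappa.
\end{equation}
The module $\Delta(\nu)$ has basis $y_c=F^{(c)}y_0$ for $0\leq c<\nu$. Putting $y_c=0$ for other $c$, we have
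\begin{equation}\label{action}
E^{(n)}y_c=\binom{\nu-1-c+n}{n}y_{c-n},\qquad F^{(n)}y_c=\binom{c+n}{n}y_{c+n}.
\end{equation}

Let $\varepsilon=\sum_{\kappa\geq1}1_\kappa$. Every weight is conjugate to a dominant one, so $A=\varepsilon S\varepsilon$ is Morita equivalent to $S$. The algebra $A$ is spanned by the $F^{(c)}1_\kappa E^{(n)}$ with $\kappa\leq r+1$, $\kappa\equiv r+1\pmod 2$ and $\kappa-2c,\kappa-2n\geq1$. Their number is the dimension of the semisimple algebra $A_{\mathbb Q}$, so they form a basis.

Let $N$, $B$ and $A^0$ be the subalgebras spanned by the basis elements with $n=0$, with $c=0$, and with $n=c=0$. Then
$$A\cong N\otimes_{A^0}B,\qquad \varepsilon\Delta(\mu)\cong N1_\mu\ \text{ as an $N$-module}.$$
Thus $B$ is an exact Borel subalgebra in the sense of K\"onig. The link between such subalgebras and extensions of standard modules is developed in \cite{KKO}.

\subsection{A dg algebra.}
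Put $\bar A=A/N$ and
$$C^k(\mu,\nu)=\Hom_N\big(\bar A^{\otimes_Nk}\otimes_N\varepsilon\Delta(\mu),\,\varepsilon\Delta(\nu)\big).$$
We give $C=\bigoplus C(\mu,\nu)$ the bar differential $\partial$ and the cup product
$$(\phi\psi)(g_1,\dots,g_{k+l},y)=\phi\big(g_1,\dots,g_k,\psi(g_{k+1},\dots,g_{k+l},y)\big).$$
We omit the last argument when it is $y_0$. Let $\Gamma$ be the divided power algebra with basis $E^{(n)}$, $n\geq0$. A normalised cochain of $\Gamma$ with values in $\Delta(\nu)$ has \emph{depth} $D$ if it sends $(E^{(n_1)},\dots,E^{(n_k)})$ into $Ky_{D-n_1-\dots-n_k}$.

\begin{lem}\label{model}
The dg algebra $C$ is a model for the derived endomorphisms of the Weyl modules. The complex $C(\mu,\nu)$ is the depth $(\nu-\mu)/2$ part of the normalised cochain complex of $\Gamma$ with values in $\Delta(\nu)$.
\end{lem}

\begin{proof}
Let $\bar B=B/A^0$. The isomorphisms above give
$$\bar A^{\otimes_Nk}\otimes_N\varepsilon\Delta(\mu)\cong N\otimes_{A^0}\bar B^{\otimes_{A^0}k}1_\mu,$$
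which is projective over $N$. So the bar resolution of $\varepsilon\Delta(\mu)$ relative to $N$ is a projective resolution over $A$. This proves the first claim. It also shows that a cochain is freely determined by its values on $(E^{(n_1)},\dots,E^{(n_k)},y_0)$ with $n_1,\dots,n_k\geq1$. On these arguments $\partial$ is the differential for $\Gamma$, because $\bar By_0=0$.
\end{proof}

In particular $C(\mu,\nu)$ has finite rank, does not depend on $r$, and is obtained from $C_\ZZ(\mu,\nu)$ by base change. It is an arithmetic Koszul complex of the kind introduced in \cite{AB}.

Call a cochain \emph{scalar} if its values on $\Gamma$ lie in $Ky_0$. Right multiplication by a scalar cochain is the ordinary cup product for $\Gamma$. The $0$-cochain $y_d$ acts by $y_c\mapsto\binom{c+d}{d}y_{c+d}$. For $\phi\in C^1(\kappa,\nu)$, equation \eqref{EF} gives
\begin{equation}\label{extend}
\phi(E^{(n)},y_c)=\sum_{u<n}\binom{\kappa-1+n-c}{u}F^{(c-u)}\phi(E^{(n-u)}).
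\end{equation}

\subsection{The generators.}
Take $K=\Zp$. Let $\hat a_j$ be the scalar $1$-cochain with $\hat a_j(E^{(p^j)})=y_0$. Then $\partial\hat a_j(E^{(n)},E^{(p^j-n)})=-\binom{p^j}{n}y_0$ is divisible by $p$, and we put $\hat b_j=\partial\hat a_j/p$. For a reflection $(w,d)$ put
$$\hat\xi_d=y_d,\qquad\hat x_d(E^{(n)})=\frac{p^m}{n}\binom{w+n-1}{n-1}y_{d-n}\qquad(1\leq n\leq d).$$
The coefficients lie in $\Zp$, since $n<p^{m+1}$. By \eqref{action},
\begin{equation}\label{dhat}
\partial\hat\xi_d=\frac{w}{p^m}\,\hat x_d,\qquad\partial\hat a_j=p\,\hat b_j,\qquad\partial\hat x_d=\partial\hat b_j=0.
\end{equation}
Modulo $p$ these cochains are cocycles, which we denote by $\xi_d,x_d,a_j,b_j$. The maps $\xi_d$ are the homomorphisms of Carter and Payne \cite{CP}.

By \eqref{dhat}, the Bockstein of $C_\ZZ$ acts on these classes by \eqref{beta}. It is a derivation because $C_\ZZ$ is a dg algebra. Since $p^{m+1}\mid w$, Lucas' theorem gives
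\begin{equation}\label{x}
x_d(E^{(n)})=\begin{cases}q^{-1}y_{d-n}&\text{if }n=qp^m,\ 1\leq q<p,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{A basis.}\label{basis}

In this section and the next $K=\FF_p$. The results follow for $\FF$ by extending scalars.

\subsection{Symbols.}
We have $\Gamma=\FF_p[e_0,e_1,\dots]/(e_0^p,e_1^p,\dots)$, where $e_l=E^{(p^l)}$, and $e_l^q=q!\,E^{(qp^l)}$ for $q<p$. In $\Delta(\nu)$,
\begin{equation}\label{digits}
e_ly_c=(n_l+1)\,y_{c-p^l},\qquad\text{where }n=\nu-1-c.
\end{equation}
Let $\sa_l$ and $\sbb_l$ be formal variables, with $\sa_l\sa_{l'}=-\sa_{l'}\sa_l$. The \emph{symbol} of a $1$-cochain $\phi$ is $\sum_l\phi(e_l)\sa_l$. The symbol of a $2$-cochain is
$$\sum_{l<l'}\big(\phi(e_l,e_{l'})-\phi(e_{l'},e_l)\big)\sa_l\sa_{l'}+\sum_l\sum_{q=1}^{p-1}e_l^{p-1-q}\phi(e_l,e_l^q)\,\sbb_{l+1}.$$

\begin{lem}\label{symbols}
A cocycle of degree $1$ or $2$ is a coboundary if and only if its symbol is a sum of expressions
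$$\partial y=\sum_le_ly\,\sa_l,\qquad\text{respectively}\qquad\partial(y\sa_k)=\sum_{l\neq k}e_ly\,\sa_l\sa_k+e_k^{p-1}y\,\sbb_{k+1}.$$
\end{lem}

\begin{proof}
The minimal resolution of $\FF_p$ over $\Gamma$ is the tensor product of the periodic resolutions over the algebras $\FF_p[e_l]/(e_l^p)$. The displayed formulas are its first two codifferentials. In the bar resolution, $[e_l|e_{l'}]-[e_{l'}|e_l]$ has boundary $e_l[e_{l'}]-e_{l'}[e_l]$, and $\sum_qe_l^{p-1-q}[e_l|e_l^q]$ has boundary $e_l^{p-1}[e_l]$. So the symbol is induced by a comparison map between the two resolutions.
\end{proof}

The symbols of $a_j$ and $x_d$ are $y_0\sa_j$ and $y_{d-p^m}\sa_m$. The symbol of $b_j$ is $y_0\sbb_j$, because $-(p-1)!\binom{p^j}{p^{j-1}}/p\equiv1$. Hence the $a_j$ and $b_j$ are the usual generators of $H^\bullet(\Gamma,\FF_p)$, and they satisfy (R1).

\subsection{The filtration by digits.}

\begin{prop}\label{normal}
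The normal paths represent a basis of $\W_{\FF_p}$.
\end{prop}

\begin{proof}
Fix the target $\nu$. Let $M_i\subset\Delta(\nu)$ be the $\Gamma$-submodule spanned by the $y_c$ with $c<(\nu\bmod p^i)$. The quotient $M_{i+1}/M_i$ is nonzero exactly when $\nu_i\neq0$. On its basis, the integer $n=\nu-1-c$ has fixed digits above position $i$, has $0\leq n_i<\nu_i$, and has arbitrary lower digits. So \eqref{digits} gives
$$M_{i+1}/M_i\cong\Gamma/(e_i^{\nu_i},e_{i+1},e_{i+2},\dots).$$

By the K\"unneth formula, its cohomology is a tensor product of three spaces.
\begin{itemize}
\item The variables below $e_i$ act freely and contribute the socle, in degree $0$.
\item The variable $e_i$ contributes a free $\FF_p[b_{i+1}]$-module, generated by the socle in degree $0$ and the top in degree $1$. This holds because $0<\nu_i<p$, so $e_i^{p-1}$ acts as zero.
\item The variables above $e_i$ contribute the monomials in the $a_j$ $(j>i)$ and the $b_j$ $(j>i+1)$.
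\end{itemize}
Thus a basis is obtained by multiplying two classes by the monomials $\prod_{j>i}a_j^{\epsilon_j}b_j^{k_j}$. The two classes are
$$y_{d_0}\quad\text{and}\quad y_{d_1-p^i}\sa_i,\qquad\text{where }d_0=\nu\bmod p^i,\quad d_1=\nu\bmod p^{i+1}.$$

These are the images of $\xi_{d_0}$ and $x_{d_1}$, which are cocycles with values in $M_{i+1}$ and have level $i$. The one exception is $d_1=\nu$, where there is no arrow $x_{d_1}$. That class has depth $\nu$, and only depths below $\nu/2$ concern us. In those depths $H^\bullet(\Gamma,M_{i+1})\to H^\bullet(\Gamma,M_{i+1}/M_i)$ is therefore onto. The long exact sequences break into short ones, and the lifted classes form a basis of $H^\bullet(\Gamma,\Delta(\nu))$. Every $\xi_d$ and $x_d$ ending at $\nu$ occurs exactly once, so these classes are the normal paths.
\end{proof}

\section{The product.}\label{products}

\subsection{Multiplication by $a_j$.}

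\begin{lem}\label{right}
The relations {\rm(R2)--(R4)} hold in $\W_{\FF_p}$.
\end{lem}

\begin{proof}
Put $D=d+p^j$; the target is $\nu=w+d$. Let $j\leq i$. The symbol of $\xi_da_j$ is $y_d\sa_j$. For $y_D$ the integer in \eqref{digits} is $n=w-p^j-1$, and $D<p^{i+1}$.

If $j<i$, the digits of $n$ below position $i$ are all $p-1$, except that $n_j=p-2$. Also $n_i+1\equiv w/p^i$. Hence
$$\partial y_D=-y_d\sa_j+(w/p^i)\,y_{D-p^i}\sa_i,$$
which gives (R2). If $j=i$, then $\partial y_D=(w/p^i-1)\,y_d\sa_i$. When this coefficient vanishes, $(w-p^i,D)$ is a reflection and $y_d\sa_i$ is the symbol of $x_D$. This gives (R3).

Now let $j\leq m$. If $j=m$, the symbol of $x_da_m$ is
$$e_m^{p-2}y_{d-p^m}\sbb_{m+1}=(p-2)!\,y_{D-p^{m+1}}\sbb_{m+1}=y_{D-p^{m+1}}\sbb_{m+1}.$$
If $j<m$, the symbol of $x_da_j$ is $y_{d-p^m}\sa_m\sa_j$. For $y_{D-p^m}$ we have $n=w+p^m-p^j-1$. Its digits below position $m$ are all $p-1$, except that $n_j=p-2$, and $n_m=0$. The $e_l$ with $l>m$ kill this vector. Therefore
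$$\partial(y_{D-p^m}\sa_m)=y_{d-p^m}\sa_m\sa_j+(p-1)!\,y_{D-p^{m+1}}\sbb_{m+1}.$$
Since $(p-1)!=-1$, both cases give (R4).
\end{proof}

\begin{lem}\label{left}
The relations {\rm(R5)} and {\rm(R6)} hold in $\W_{\FF_p}$.
\end{lem}

\begin{proof}
The source of $a_j$ is $\kappa=w+d$. By \eqref{extend}, $a_j(e_l,y_c)=0$ for $l<j$, and
\begin{equation}\label{aj}
a_j(e_l,y_c)=\binom{\kappa-1-c+p^l}{p^l-p^j}y_{c+p^j-p^l}\qquad(l\geq j).
\end{equation}
The coefficient is $1$ if $l=j$. It is also $1$ if $p^l\mid\kappa-c$, for then it equals $\binom{p^l-1}{p^l-p^j}$.

Suppose $j>m$. For $c\leq d$ only $l=j$ contributes to \eqref{aj}. So $a_j\xi_d$ has symbol $y_d\sa_j$, and $a_jx_d$ has symbol $y_{d-p^m}\sa_j\sa_m$. These are the symbols of $\xi_da_j$ and $-x_da_j$, which proves (R6).

Suppose $j\leq m$, and put $D=d+p^j<p^{i+1}$. The symbol of $a_j\xi_d$ is $\sum_{l=j}^iy_{D-p^l}\sa_l$. In the target $\Delta(w+d+2p^j)$, the vector $y_D$ has $n=w+p^j-1$. So
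$$\partial y_D=\sum_{l=j}^{i-1}y_{D-p^l}\sa_l+(w/p^i+1)\,y_{D-p^i}\sa_i.$$
Subtracting gives the first relation in (R5).

By \eqref{x} we have $x_d(e_m^q)=(q-1)!\,y_{d-qp^m}$, and $x_d(e_l^q)=0$ for $l\neq m$. Thus \eqref{aj} shows that $a_jx_d$ has symbol
$$\sum_{l=j}^{m-1}y_{D-p^m-p^l}\,\sa_l\sa_m+\sum_{q=1}^{p-1}(q-1)!\,e_m^{p-1-q}y_{D-(q+1)p^m}\,\sbb_{m+1}.$$
For $y_{D-(q+1)p^m}$ we have $n_m\equiv q+1$. So $e_m^{p-1-q}$ contributes the factor $(q+2)\cdots p$, which vanishes unless $q=p-1$. The second sum is therefore $y_{D-p^{m+1}}\sbb_{m+1}$.

The first sum is $\partial(y_{D-p^m}\sa_m)$. Indeed, here $n=w+p^m+p^j-1$ has digits $p-1$ below position $j$, digits $0$ in positions $j,\dots,m-1$, and $n_m=1$. In particular $e_m^{p-1}$ kills $y_{D-p^m}$. This proves the second relation in (R5).
\end{proof}

\subsection{Two reflections.}

\begin{lem}\label{two}
The relations {\rm(R7)} hold in $\W_{\FF_p}$. If there are reflections from $\mu$ to $\kappa$ and from $\kappa$ to $\nu$, then there is none from $\mu$ to $\nu$.
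\end{lem}

\begin{proof}
Put $\kappa=w-d=w'+d'$, $\nu=w+d$, $t=v(\kappa)$ and $D=d+d'=w-w'$. Then $d$, $d'$ and $\nu$ have valuation $t$, while $p^{t+1}$ divides $w$, $w'$ and $D$.

Every reflection ending at $\nu$ has depth of valuation $t$, and the letters of a normal path ending at $\nu$ have index greater than $t$. So the only normal paths of depth $D$ ending at $\nu$ are monomials in the $a_j,b_j$ with $j>t$. This gives the last assertion, and $\xi\xi'=0$.

Suppose $D$ is not a power of $p$. Then there is no normal path of degree $1$, so $\xi x'=x\xi'=0$. In degree $2$ there is at most one, of the form $a_ja_l$ with $j<l$. Its Bockstein is nonzero, whereas $\beta(xx')=0$. So $xx'=0$.

Now let $D=p^j$. The larger of $d,d'$ is at least $p^{j-1}$, so its wall is divisible by $p^j$. Hence both walls are, and $\nu_j\equiv w/p^j$.

For a $1$-cocycle $\phi$ of depth $D$, write $\phi(e_l)=\phi_ly_{D-p^l}$. The pair $(\phi_t,\phi_j)$ is $(0,1)$ for $a_j$, and it is $(\nu_t,\nu_j)$ for $\partial y_D$. Since $\nu_t\neq0$, the class of $\phi$ is
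\begin{equation}\label{detect}
(\phi_j-\nu_j\phi_t/\nu_t)\,a_j.
\end{equation}

Take $\phi=\xi x'$. Then $\phi_j=0$, and $\phi_t=0$ unless $d'=qp^t$ with $q<p$. In that case $\nu_t\equiv-q$ and
\begin{equation}\label{nonzero}
\phi_t=\binom{p^j-p^t}{d}=(-1)^d=q\,\theta(d').
\end{equation}
So \eqref{detect} gives the formula for $\xi x'$.

Take $\phi=x\xi'$, and apply \eqref{extend} with $c=d'$. For $n=p^t$ only $u=0$ can contribute, and for $n=p^j$ only $u=d'$ can. By \eqref{x}, both terms vanish unless $d=qp^t$ with $q<p$. In that case $\nu_t=q$ and
$$\phi_t=\binom{p^j-p^t}{d'}=q\,\theta(d),\qquad\phi_j=\binom{w-1}{d'}q^{-1}=\theta(d).$$
So $x\xi'=\theta(d)(1-w/p^j)\,a_j=-\theta(d)(w'/p^j)\,a_j$.

Finally, $xx'=\lambda b_j$ for some scalar $\lambda$. We claim that $\lambda$ does not change when a positive multiple of $p^j$ is added to all the vertices. The cochains $xx'$ and $b_j$, and the map $\partial:C^1\to C^2$ in depth $p^j$, involve the vertices only through binomial coefficients with lower entry less than $p^j$. This is seen from \eqref{action}, \eqref{extend} and \eqref{x}. Lucas' theorem proves the claim.

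If $d\geq d'$, we may thus assume $w/p^j\equiv1$. Then $\beta\xi=x$, so $xx'=\beta(\xi x')=\theta(d')b_j$. If $d<d'$, we may assume $w'/p^j\equiv1$. Then $xx'=-\beta(x\xi')=\theta(d)b_j$.
\end{proof}

\subsection{The presentation.}

\begin{proof}[Proof of Theorem \ref{field}]
Let $\Pi$ be the algebra with the stated presentation. The relations (R1)--(R7) hold in $\W_{\FF_p}$. So do their images under $\beta$, because the Bockstein is a derivation satisfying \eqref{beta}. By Proposition \ref{normal}, it remains to show that the normal paths span $\Pi$.

Let $U\subset\Pi$ be spanned by the paths $\zeta\rho$, where now $\rho$ is any word in the $a_j,b_j$. It is stable under $\beta$. By (R5) and (R6) we have $a_jU\subset U$. Then $b_jU\subset U$, since $b_ju=\beta(a_ju)+a_j\beta(u)$. By (R7), $\zeta U\subset U$. So $U=\Pi$.

Call a letter of $\rho$ \emph{low} if its index is at most the level of $\zeta$. We use induction on the level, and then on the number of low letters. If there is no low letter, (R1) rewrites $\zeta\rho$ in terms of normal paths.

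Otherwise move a low letter to the front of $\rho$ using (R1). If it is $a_j$, apply (R2), (R3) or (R4). If it is $b_j$, apply the image of that relation under $\beta$. Every resulting term has smaller level, except in (R3), and in (R4) with $j=m$. In those two cases the level is unchanged and there is one low letter fewer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quiver}]
The indecomposables are the span of the arrows modulo the linear parts of the relations. For $d=0$, relations (R2), (R3) and their images under $\beta$ eliminate the $a_j,b_j$ with $j\leq t$. For $d>0$, (R3) eliminates the $x_d$ that are excepted in the statement. For $p=2$, (R1) eliminates every $b_j$.

Relation (R7) eliminates the excepted $a_j$ and $b_j$. Here $d'=qp^t$ corresponds to $\nu\equiv-qp^t\pmod{p^j}$, and $d=qp^t$ to $\nu\equiv qp^t\pmod{p^j}$. Also $w/p^j\equiv\nu_j$ and $w'/p^j\equiv\nu_j-1$.

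The only other linear terms occur in (R2), (R4) and (R5) when the subscript of $\xi$ on the right is $0$, and in the images of (R2), (R5) and (R7) under $\beta$. They are among the arrows already eliminated by (R7).
\end{proof}

\section{Arbitrary coefficients.}\label{coefficients}

\subsection{The complex $\bD_p$.}

\begin{lem}\label{equivalence}
Replacing each letter of a normal path by the corresponding cochain $\hat\xi_d,\hat x_d,\hat a_j,\hat b_j$ defines a homotopy equivalence $f:\bD_p(\mu,\nu)\to C_{\Zp}(\mu,\nu)$.
\end{lem}

\begin{proof}
It is a chain map by \eqref{dhat} and the Leibniz rule. It is a quasi-isomorphism modulo $p$ by Proposition \ref{normal}. Both complexes are free of finite rank over the local ring $\Zp$, so the cone of $f$ is contractible.
\end{proof}

For $\mu<\nu$, let $\bD'\subset\bD_p(\mu,\nu)$ be spanned by the normal paths $\zeta\rho$ with $\rho$ nonempty. If there is no reflection from $\mu$ to $\nu$, this is the whole complex. Otherwise it has the complement
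\begin{equation}\label{cyclic}
\Zp\,\xi_d\xrightarrow{\ w/p^m\ }\Zp\,x_d.
\end{equation}

\begin{lem}\label{contract}
On $\bD'$ we have $\delta h+h\delta=1$.
\end{lem}

\begin{proof}
First ignore $\zeta$. Let $j$ be the least index in $\rho$, and let $\rho'$ be the part of $\rho$ with larger indices. If $\rho=b_j^k\rho'$, then
$$\delta h\rho=\rho-a_jb_j^{k-1}\delta\rho',\qquad h\delta\rho=a_jb_j^{k-1}\delta\rho'.$$
If $\rho=a_jb_j^k\rho'$, then $h\rho=0$ and $h\delta\rho=\rho$. When $\zeta$ is restored, the two terms involving $\delta\zeta$ cancel because of the sign in $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integers}]
The group $\W_\ZZ(\mu,\nu)$ is finitely generated, and its localisation at $p$ is $H^\bullet(\bD_p(\mu,\nu))$. The complex \eqref{cyclic} gives (i).

By Lemma \ref{contract}, $\delta$ is split exact on $\bD'$. So the cohomology of $(\bD',p\delta)$ is $\delta\bD'/p\delta\bD'$, and this reduces isomorphically onto $\beta(\bD'/p)$. It lies in degrees at least $2$.

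The sum over $i$ in (ii) counts the normal paths in $\bD'$. Exactness of $\beta$ on $\bD'/p$ gives the factor $s/(1+s)$. This proves (ii). Part (iii) follows, since reduction modulo $p$ is multiplicative.
\end{proof}

\subsection{Rigidity of the product.}

\begin{lem}\label{rigid}
Let $X$ and $Y$ be complexes of free $\Zp$-modules of finite total rank. Suppose multiplication by $p$ is null-homotopic on one of them. Then a chain map $X\to Y$ inducing zero on cohomology modulo $p$ is null-homotopic.
\end{lem}

\begin{proof}
The complex $H=\Hom(X,Y)$ is free, and $p$ kills its cohomology. So $H^0(H)$ embeds in $H^0(H/p)$. The latter is the space of graded maps $H^\bullet(X/p)\to H^\bullet(Y/p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
The cases $\mu\geq\nu$ follow from Lemma \ref{model}. For $\mu<\nu$, the complex $C_\ZZ(\mu,\nu)$ is free with finite cohomology. So some positive integer acts null-homotopically on it, and kills $\W_K(\mu,\nu)$. This group is then the direct sum of its localisations at the primes. Localisation is multiplicative, and summands for different primes are orthogonal. Lemma \ref{equivalence} identifies the summand at $p$ with $H^\bullet(\bD_p(\mu,\nu)\otimes K)$.

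Fix $\mu<\kappa<\nu$, and put $X=\bD_p(\kappa,\nu)\otimes\bD_p(\mu,\kappa)$ and $Y=\bD_p(\mu,\nu)$. Transporting the product of $C_{\Zp}$ through $f$ gives a chain map $\pi':X\to Y$. It induces the Yoneda product after tensoring with any $K$. Modulo $p$ it is the product of Theorem \ref{field}.

The map $\pi$ is the graded commutator of $\delta$ with $h\pi_0$ or with $\pi_0h$, so it is a chain map. By Lemma \ref{contract}, in the two cases of its definition we have
$$\pi-\pi_0=h(\pi_0\delta-\delta\pi_0)\qquad\text{and}\qquad\pi-\pi_0=(\delta\pi_0-\pi_0\delta)h.$$
Both vanish modulo $p$, because $\beta$ is a derivation. So $\pi\equiv\pi'\pmod p$.

By Lemma \ref{two}, at least one of the three pairs of vertices is not joined by a reflection. Hence $h$ is a null-homotopy for $p$ on $X$ or on $Y$. By Lemma \ref{rigid}, $\pi$ is homotopic to $\pi'$, and it remains so after tensoring with $K$.
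\end{proof}

\section{Formality.}\label{formality}

Let $t=v(\nu)$. The block of $\nu$ consists of the positive integers congruent to $\pm\nu$ modulo $2p^{t+1}$. This is well known, and is also visible from the normal paths. There is one such integer $[k]$ in each interval $((k-1)p^{t+1},kp^{t+1})$. Consecutive ones are joined by a reflection with wall $kp^{t+1}$, whose depth has a single nonzero digit. A block of $S_\FF(2,r)$ has vertices $[1],\dots,[n]$.

\begin{proof}[Proof of Theorem \ref{formal}]
Suppose $n\leq p+1$. All depths are less than $p^{t+2}$, and reflections only join neighbours. Write $a=a_{t+1}$ and $b=b_{t+1}$. The nontrivial normal paths are then $\xi$, $a^\epsilon b^k$ and $xa^\epsilon b^k$. So between vertices $L\geq1$ steps apart there are exactly two, of degrees $L-1$ and $L$. By (R7), the class of degree $L$ is a nonzero multiple of the product of the $L$ classes $x$ between them. Call these products the top classes.

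Apply Kadeishvili's construction \cite{Ka} over the vertex idempotents. It gives a strictly unital minimal model with operations $m_k$ of degree $2-k$, and an $A_\infty$-quasi-isomorphism $(f_k)$ to $C$. On inputs spanning $L$ steps, $m_k$ has values in degrees at most $L+2-k$. So $m_k=0$ for $k\geq4$, and $m_3$ vanishes unless all three inputs are top classes.

Choose $f_1$ to send each top class to the product of the corresponding cocycles $x$. Then $f_1$ is multiplicative on top classes, so we may take $f_2=0$ on pairs of them. Every term in the formula for $m_3$ contains $f_2$. Hence $m_3=0$, and the dg algebra is formal.

Suppose $n\geq p+2$. Consider the arrows
$$[p-1]\xrightarrow{\ x'\ }[p]\xrightarrow{\ \xi\ }[p+1]\xrightarrow{\ \xi''\ }[p+2].$$
The cochain $\xi''\xi$ is zero by (R7), since there are no coboundaries in degree $0$. The wall of $\xi$ is $p^{t+2}$, so (R7) also shows that the class of $\xi x'$ is zero. However, the cochain $\xi x'$ is nonzero by \eqref{nonzero}. Thus $\xi x'=\lambda\,\partial y_D$ with $D=p^{t+1}$ and $\lambda\neq0$.

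Let $d<p^{t+1}$ be the depth of $\xi''$. The Massey product $\langle\xi'',\xi,x'\rangle$ is represented by
$$\pm\lambda\,\xi''y_D=\pm\lambda\binom{D+d}{d}y_{D+d}=\pm\lambda\,\xi_{D+d}\neq0.$$
It has no indeterminacy, because $\W^0_\FF([p-1],[p+1])=0$ and there is no cohomology in degree $-1$. So the dg algebra is not formal.
\end{proof}

\end{document}
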